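# Approximation-Preserving Reductions for Private Combinatorial Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a black-box reduction from private to non-private approximation. Suppose an objective is a sum of bounded terms, one per user, records come from a universe of size $N$, and solutions have $b$ bits. Then any $\alpha$-approximation algorithm yields a pure $\varepsilon$-DP algorithm with the same ratio and additive error $\eta n+\tilde O(b^{5/2}/\varepsilon)$ on $n$ records, for any constant $\eta>0$. The error depends only polylogarithmically on $N$. The running time is polynomial in $N$, which is necessary for a black-box reduction.

For $k$-median and $k$-means we remove the term $\eta n$, obtaining ratio $\alpha+\eta$ with error $\tilde O(k^{5/2}/\varepsilon)$ in every finite metric. This gives a private $(2+\eta)$-approximation for metric $k$-median, improving the ratio $5+\eta$ of Gupta et al. (2010). In Euclidean space, it replaces the $k^{O_\eta(1)}$ error term of Ghazi, Kumar and Manurangsi (2020) by a fixed polynomial.

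## 1 Introduction

Private approximation algorithms have mostly been designed one problem at a time. One takes a greedy algorithm or a local search, randomizes its choices, and repeats the analysis [GLMRT10, CNZ21, JNN21, ZM26]. Ghazi, Kamath, Kumar, Manurangsi and Sealfon [GKKMS24] unified several greedy algorithms of this kind and made them pure-DP. Such methods depend on the internals of the algorithm, so a better non-private ratio need not lead to a better private one.

A dataset is a multiset over a universe $\mathcal X$. Two datasets are *neighbors* if one arises from the other by adding a record.

**Definition 1.1** ([DMNS06]). An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(D)\in E]\le e^\varepsilon\Pr[\mathcal M(D')\in E]+\delta$ for all neighbors $D,D'$ and all events $E$. When $\delta=0$ it is *$\varepsilon$-DP*, or *pure-DP*.

**Decomposable Optimization.** Let $|\mathcal X|=N\ge2$, let $\mathcal S$ be a finite set of solutions, and put $b=\max\{1,\ln|\mathcal S|\}$. Each record $x$ has a function $f_x:\mathcal S\to[0,1]$, and the objective is $f_D=\sum_{x\in D}f_x$. A solution $S$ has *ratio $\alpha$ and error $\kappa$* if $f_D(S)\le\alpha\,\mathrm{OPT}+\kappa$ for minimization, or $f_D(S)\ge\alpha\,\mathrm{OPT}-\kappa$ for maximization.

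Two generic methods are standard. The exponential mechanism [MT07] has error $O(b/\varepsilon)$, but it enumerates $\mathcal S$. Running a non-private algorithm on a noisy histogram is efficient, but its error is polynomial in $N$.

**Metric $k$-Median and $k$-Means.** Here the records lie in an $m$-point metric space of diameter at most one. We seek $k$ centers $S$ minimizing $\mathrm{cost}_D(S)=\sum_{x\in D}\mathrm{dist}(x,S)^q$, where $q=1$ for $k$-median and $q=2$ for $k$-means.

For $k$-median, [GLMRT10] obtain ratio $5+\eta$ with error $\tilde O(k^2/\varepsilon)$. For both problems, [GKKMS24] obtain the nearly optimal error $O(k\log(mn)/\varepsilon)$ with an unspecified constant ratio. Without privacy, $k$-median admits ratio $2+\eta$ [CGLSS25].

**Euclidean $k$-Median and $k$-Means.** For records in the unit ball of $\mathbb R^d$, [GKM20] match any non-private ratio up to $\eta$, with error $\tilde O((kd+k^{O_\eta(1)})/\varepsilon)$. The exponent of $k$ grows as $\eta\to0$. Error nearly linear in $k$ is known with larger constant ratios; see [DHS24].

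These gaps suggest a general question. *Can every approximation algorithm be made private without losing its ratio, and with additive error polynomial in the length of a solution?*

### 1.1 Our Results

We answer this positively for clustering, and for every decomposable problem with a polynomial-size universe whose optimum is proportional to the number of records. For other decomposable problems we lose a further additive $\eta n$.

Throughout, $\varepsilon,\eta,\beta\in(0,1/2]$, and $O_{\alpha,\eta}$ hides factors polynomial in $\alpha$ and $1/\eta$.

**Decomposable Optimization.**

**Theorem 1.2.** *Let $\mathcal A$ be an $\alpha$-approximation algorithm for a decomposable minimization or maximization problem. There is an $\varepsilon$-DP algorithm that, on $n$ records and with probability $1-\beta$, achieves ratio $\alpha$ and error*
$$\eta n+O_{\alpha,\eta}\!\left(\frac{b^{5/2}\log^{3/2}(bN/\beta)}{\varepsilon}\right).$$
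*Given oracles for $\mathcal A$ and the functions $f_x$, it runs in time $\mathrm{poly}(N,n,b,\alpha,1/\eta,\log(1/\beta))$. It is private even if $\mathcal A$ violates its guarantee.*

When $\mathrm{OPT}=\Omega(n)$, the term $\eta n$ is absorbed into the ratio. One example is a Boolean Max-CSP of constant arity on $m$ variables, where each user holds a satisfiable constraint. Any algorithm for it, including Raghavendra's [Rag08], becomes private with an arbitrarily small loss in ratio and error $\tilde O(m^{5/2}/\varepsilon)$. The exponent does not depend on the arity.

Appendix B shows that a black-box reduction needs time $\Omega(N/n)$, even under approximate DP.

**Metric $k$-Median and $k$-Means.** For clustering, $n$ is a public upper bound on the number of records, and non-private algorithms are assumed to accept weighted points.

**Theorem 1.3.** *Suppose metric $k$-median (or $k$-means) has a polynomial-time $\alpha$-approximation. Then it has a polynomial-time $\varepsilon$-DP algorithm with ratio $\alpha+\eta$ and error $O_{\alpha,\eta}(k^{5/2}\log^4(mn/\beta)/\varepsilon)$, with probability $1-\beta$.*

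With [CGLSS25], this gives ratio $2+\eta$ for private $k$-median. Any future improvement of the non-private ratio also carries over.

**Euclidean $k$-Median and $k$-Means.**

**Theorem 1.4.** *Suppose Euclidean $k$-median (or $k$-means) has a polynomial-time $\alpha$-approximation. For every constant $\eta>0$, it has a polynomial-time $\varepsilon$-DP algorithm with ratio $\alpha+\eta$ and error $O_{\alpha,\eta}((kd+k^{5/2}\,\mathrm{polylog}(kn))/\varepsilon)$, with probability $0.9$.*

To our knowledge, Theorems 1.3 and 1.4 are the first to match the non-private ratio with a fixed polynomial dependence on $k$. We do not match the linear dependence that [GKKMS24] obtain at a larger ratio.

### 1.2 Technical Overview

**Privatizing the Input.** An approximation algorithm may react arbitrarily to a single record, and its output may encode that record. We therefore privately construct a short input $y=(y_1,\dots,y_s)$ and publish $\mathcal A(y)$. This input need not resemble the dataset. We only require that $\mathcal A(y)$ be good for the dataset.

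**Conditional Expectations.** A random sample of $s=O(b/\eta^2)$ records is such an input, but it is not private. We replace its entries one at a time. Given $y_1,\dots,y_{j-1}$, we score each candidate for $y_j$ by the expected quality of $\mathcal A$'s output when the remaining entries are sampled from the data.

By averaging, some candidate is at least as good as a random record. Sampling also makes the score insensitive, whatever $\mathcal A$ does. So the exponential mechanism finds a good candidate, and after $s$ rounds no private entry remains.

**Composition under Pure DP.** Basic composition would require about $s^3/\varepsilon$ records. Advanced composition [DRV10] would reduce this to about $s^{5/2}/\varepsilon$, but only with $\delta>0$.

We obtain the better bound with $\delta=0$. The log-probability of any output has a small second derivative in the multiplicity of each record. We show that occasionally inserting blocks of random records turns this property into *one-sided* DP. The subsampling lemma of [GKKMS24] then gives two-sided DP.

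## 2 Preliminaries

We identify a dataset with its histogram $h$, write $e_x$ for a single record $x$, and put $h(T)=\sum_{x\in T}h_x$. We work with real arithmetic and measure running time in expectation.

**One-Sided DP.** An algorithm is *$\varepsilon_0$-add-DP* if $\Pr[\mathcal M(h+e_x)\in E]\le e^{\varepsilon_0}\Pr[\mathcal M(h)\in E]$ for all $h$, $x$ and $E$. Every $\varepsilon_0$-DP algorithm has this property, and the parameters add under adaptive composition.

**Theorem 2.1** ([GKKMS24, Corollary 3.2]). *Keep each record independently with probability $p=1-e^{-\varepsilon}$, and run a $(\ln2)$-add-DP algorithm on the result. This procedure is $\varepsilon$-DP.*

**Concentration.** Note that $p\ge\varepsilon/2$. Let $D'$ be the subsample. By Chernoff and union bounds, with probability $1-\beta$ we have $|D'|\le2p|D|+O(\ln(1/\beta))$ and
$$|f_{D'}(S)-pf_D(S)|\le\eta p f_D(S)+O\!\left(\frac{b+\ln(1/\beta)}{\eta}\right)\quad\text{for all }S\in\mathcal S.\tag{1}$$

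**A Coarse Clustering.**

**Theorem 2.2** ([GKKMS24, Theorem 1.5]). *On an $m$-point metric of diameter at most one, $k$-median and $k$-means have polynomial-time $\varepsilon$-DP algorithms with ratio $O(1)$ and error $O(k\log(mn/\beta)/\varepsilon)$, with probability $1-\beta$.*

**Randomized Algorithms.** We may treat $\mathcal A$ as deterministic. It will be called on a public family of at most $(N+1)^s$ inputs. If it succeeds with constant probability, repeat it $O(s\log N+\log(1/\beta))$ times and keep the solution that is best on its own input. With probability $1-\beta$, one choice of coins then works for the entire family. We fix these coins independently of the data, and privacy holds for every choice.

## 3 From Curvature to One-Sided DP

Consider an algorithm with finite range that is defined on all real histograms $h\ge0$. Let $P_h(o)>0$ be the probability of output $o$. We say the algorithm has *curvature at most $\rho$* if, for all $h$, $x$ and $o$, the function
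$$t\mapsto\ln P_{h+te_x}(o)+\rho t^2/2$$
is convex on $[0,\infty)$.

For an integer $K\ge1$ and $\gamma\in(0,1)$, define *$(K,\gamma)$-padding* as follows. Draw $J\ge0$ with $\Pr[J=j]=(1-\gamma)\gamma^j$. Then draw $J$ independent uniform elements of $\mathcal X$, and add $K$ copies of each to the dataset. With probability $1-\gamma$, the dataset is unchanged.

**Lemma 3.1.** *An algorithm of curvature at most $\rho$, preceded by $(K,\gamma)$-padding, is $\varepsilon_0$-add-DP for*
$$\varepsilon_0=\frac{\ln(N/\gamma)}K+\frac{\rho K}2.$$

*Proof.* Convexity at $t=0,1,K$ gives
$$P_{h+e_x}(o)\le e^{\rho K/2}\,P_h(o)^{1-1/K}\,P_{h+Ke_x}(o)^{1/K}.$$
Let $u$ be the random padding and put $\bar P_h(o)=\mathbb E_uP_{h+u}(o)$. Apply this inequality at $h+u$ and take expectations. By Hölder's inequality,
$$\bar P_{h+e_x}(o)\le e^{\rho K/2}\,\bar P_h(o)^{1-1/K}\,\bar P_{h+Ke_x}(o)^{1/K}.$$

With probability $\gamma/N$, we have $J\ge1$ and the first element drawn is $x$. Conditioned on this event, the rest of the padding has the original distribution. Hence $\bar P_h(o)\ge(\gamma/N)\bar P_{h+Ke_x}(o)$. Substituting this bound proves the lemma. ∎

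## 4 Algorithm: Private Conditional Expectations

Let $\mathcal Y=\mathcal X\cup\{\bot\}$, where $\bot$ is a dummy record. For a sample size $s\ge1$, set
$$L=\ln\frac{8s(N+1)}\beta,\qquad\lambda=\frac{3sL}\eta,\qquad R=\lceil\lambda^2\rceil,\qquad v=42\lambda s^{3/2}\sqrt L=\frac{126\,s^{5/2}L^{3/2}}\eta.\tag{2}$$

The algorithm takes two public objects.

* *Importance weights* $\omega:\mathcal X\to[0,1/v]$. With $W=\sum_x\omega(x)h_x$, they define a distribution on $\mathcal Y$:
$$\mu_h(x)=\frac{\omega(x)h_x}{1+W},\qquad\mu_h(\bot)=\frac1{1+W}.$$
* An arbitrary *loss* $G:\mathcal Y^s\times\mathcal Y^s\to[0,1]$. In our applications, the first argument is the input to $\mathcal A$, and the second is a sample on which its output is evaluated.

**Algorithm 1.** On input $h$, do the following for $j=1,\dots,s$.

1. Draw independent *continuations* $Z^1,\dots,Z^R\sim\mu_h^{\otimes(2s-j)}$.
2. For every $y\in\mathcal Y$, compute $\hat\Psi_j(y)=\frac1R\sum_{r=1}^RG(y_1,\dots,y_{j-1},y,Z^r)$.
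3. Choose $y_j=y$ with probability proportional to $\exp(-\lambda\hat\Psi_j(y))$.

Return $\mathbf y=(y_1,\dots,y_s)$.

**Lemma 4.1.** *Algorithm 1 has curvature at most $84\lambda^2s^3/v^2$.*

*Proof.* Continuations are drawn afresh in each round, so the probability of an output is the product of $s$ conditional probabilities. It suffices to show that the logarithm of each has second derivative at least $-84\lambda^2s^2/v^2$ along $t\mapsto h+te_x$. These functions are smooth and $h\ge0$ is arbitrary, so we need only consider $t=0$.

Fix the output, a round $j$ and a record $x$. Let $Z$ be the list of all entries of the $R$ continuations; it has at most $2sR$ entries. Let $g(Z)$ be the probability that Step 3 selects $y_j$ given $Z$. Let $\varphi(\theta)$ be the expectation of $g(Z)$ when the entries are drawn independently from $(1-\theta)\mu_h+\theta e_x$.

Write $Z^{(i)}$ for $Z$ with entry $i$ replaced by $x$, and define $Z^{(i,i')}$ similarly. With the entries of $Z$ drawn from $\mu_h$,
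$$\varphi'(0)=\sum_i\mathbb E\big[g(Z^{(i)})-g(Z)\big],$$
$$\varphi''(0)=\sum_{i\ne i'}\mathbb E\big[g(Z^{(i,i')})-g(Z^{(i)})-g(Z^{(i')})+g(Z)\big].$$

Put $\tau=\lambda/R\le1/6$. Altering one continuation changes each exponent in Step 3 by at most $\tau$. It therefore changes $g(Z)$ by at most $(e^{2\tau}-1)g(Z)\le3\tau g(Z)$. Consequently
$$|\varphi'(0)|\le6\lambda s\,\varphi(0).$$

For $\varphi''(0)$ we distinguish two kinds of pairs.

*Entries in the same continuation.* There are at most $4s^2R$ such ordered pairs. For each, the bracket is at most $9\tau g(Z)$ in absolute value.

*Entries in different continuations.* There are at most $4s^2R^2$ such ordered pairs. The two replacements add vectors $a,a'\in[-\tau,\tau]^{\mathcal Y}$ to the exponents, and making both replacements adds $a+a'$. Let $F(u,u')$ be the probability of selecting $y_j$ after adding $ua+u'a'$. Then
$$\partial_u\partial_{u'}F=F\cdot\big[(a_{y_j}-\mathbb Ea)(a'_{y_j}-\mathbb Ea')-\mathrm{Cov}(a,a')\big],$$
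where the moments are taken under the selection distribution at $(u,u')$. On $[0,1]^2$ we have $F\le e^{4\tau}g(Z)\le2g(Z)$, so $|\partial_u\partial_{u'}F|\le10\tau^2g(Z)$. Integrating over the square gives the same bound for the bracket in $\varphi''(0)$.

Since $\lambda\ge6$, the two cases together give
$$|\varphi''(0)|\le(36\lambda+40\lambda^2)s^2\varphi(0)\le46\lambda^2s^2\varphi(0).$$

Finally, $\mu_{h+te_x}=(1-\theta(t))\mu_h+\theta(t)e_x$ for
$$\theta(t)=\frac{t\,\omega(x)}{1+W+t\,\omega(x)}.$$
Here $|\theta'(0)|\le1/v$ and $|\theta''(0)|\le2/v^2$. By the chain rule,
$$\frac{d^2}{dt^2}\ln\varphi(\theta(t))\Big|_{t=0}\ge-\frac{46\lambda^2s^2+36\lambda^2s^2+12\lambda s}{v^2}\ge-\frac{84\lambda^2s^2}{v^2}.\qquad∎$$

**Theorem 4.2.** *Algorithm 1, preceded by $(\lceil6L\rceil,\beta/2)$-padding, is $\frac13$-add-DP. It evaluates $G$ at most $s(N+1)R$ times. With probability $1-\beta$, its output satisfies*
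$$\mathbb E_{z'}\,G(\mathbf y,z')\le\mathbb E_{z,z'}\,G(z,z')+\eta,$$
*where $z,z'\sim\mu_h^{\otimes s}$ are independent.*

*Proof.* By Lemma 4.1 and (2), the curvature is at most $1/(21L)$. We have $6L\le K\le7L$ and $\ln(2N/\beta)\le L$. Lemma 3.1 thus gives the privacy parameter $\frac16+\frac16$.

For accuracy, assume that no padding is added, which has probability $1-\beta/2$. Let $\Psi_j(y_1,\dots,y_j)$ be the expectation of $G$ when its remaining $2s-j$ entries are drawn from $\mu_h$. Then
$$\min_y\Psi_j(y_1,\dots,y_{j-1},y)\le\mathbb E_{y\sim\mu_h}\Psi_j(y_1,\dots,y_{j-1},y)=\Psi_{j-1}(y_1,\dots,y_{j-1}).$$

Condition on the earlier rounds. By Hoeffding's inequality, every estimate in Step 2 is within $L/\lambda$ of its mean, except with probability $2(N+1)e^{-L}$. Step 3 selects a candidate whose estimate is within $L/\lambda$ of the minimum, except with probability $(N+1)e^{-L}$.

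When both events hold, $\Psi_j\le\Psi_{j-1}+3L/\lambda=\Psi_{j-1}+\eta/s$. They hold in all rounds except with probability $3s(N+1)e^{-L}\le\beta/2$. Summing over the rounds gives $\Psi_s\le\Psi_0+\eta$, as claimed. ∎

### 4.1 Applications

In the proofs below, $\eta$ is smaller than a suitable absolute constant. The stated bounds follow after dividing $\eta$ by $O(1+\alpha)$ and $\beta$ by a constant.

#### 4.1.1 Decomposable Optimization

*Proof of Theorem 1.2.* We first treat minimization. Put $f_\bot=0$, and let $\mathcal A$ ignore dummy records. Subsample $D$ at rate $p$ to obtain $D'$. Apply Theorem 4.2 to $D'$ with
$$s=\lceil b/\eta^2\rceil,\qquad\omega\equiv1/v,\qquad G(z,z')=f_{z'_1}(\mathcal A(z)),$$
and return $S=\mathcal A(\mathbf y)$. This is $\varepsilon$-DP by Theorem 2.1, regardless of how $\mathcal A$ behaves.

Let $\mu$ be the sampling distribution, and put
$$\bar f=\mathbb E_{x\sim\mu}f_x=\frac{f_{D'}}{v+|D'|}.$$
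For $z\sim\mu^{\otimes s}$, Hoeffding's maximal inequality gives
$$\mathbb E\max_{T\in\mathcal S}\left|\frac{f_z(T)}s-\bar f(T)\right|\le\sqrt{\frac{\ln(2|\mathcal S|)}{2s}}\le\eta.$$
Let $S^*$ be optimal for $D$. Since $f_z(\mathcal A(z))\le\alpha f_z(S^*)$, we obtain $\mathbb E\bar f(\mathcal A(z))\le\alpha\bar f(S^*)+\eta$. Theorem 4.2 therefore gives $\bar f(S)\le\alpha\bar f(S^*)+2\eta$, that is,
$$f_{D'}(S)\le\alpha f_{D'}(S^*)+2\eta(v+|D'|).$$
Apply (1) to $S$ and $S^*$, use the bound on $|D'|$, and divide by $p$. This yields
$$f_D(S)\le\alpha\,\mathrm{OPT}+O(1+\alpha)\left(\eta n+\frac{\eta v+(b+\ln(1/\beta))/\eta}{\varepsilon}\right).$$
Substituting (2) proves the bound.

For maximization, use $G(z,z')=1-f_{z'_1}(\mathcal A(z))$. The same argument gives $\bar f(S)\ge\alpha\bar f(S^*)-2\eta$, and we conclude with (1) as before. ∎

#### 4.1.2 Metric $k$-Median and $k$-Means

To remove the term $\eta n$, we choose the importance weights from a coarse private solution, following sensitivity sampling [FL11]. We state the result in a form that also covers Euclidean space.

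**Theorem 4.3.** *Let $M$ be a metric space of diameter at most one with an $(\eta/n)$-net of size at most $e^\ell$, where $\ell\ge\max\{1,\ln(2k)\}$. Suppose the records lie in a public set $\mathcal X\subseteq M$ of size $N$, and $\mathcal A$ is an $\alpha$-approximation algorithm with centers in $M$. Then an $\varepsilon$-DP algorithm achieves ratio $\alpha(1+O(\eta))$ and error*
$$O_{\alpha,\eta}\!\left(\frac{(k\ell)^{5/2}\log^{3/2}(k\ell N/\beta)+k\log(Nn/\beta)}{\varepsilon}\right)$$
*with probability $1-\beta$. Given $\mathcal A$, it runs in polynomial time.*

Theorem 1.3 is the case $M=\mathcal X=[m]$ and $\ell=\ln(2m)$.

*Proof.* Put $s=\lceil40k\ell/\eta^5\rceil$ and define $v$ by (2). Subsample $D$ at rate $p$, and let $h$ be the resulting histogram. The algorithm then has three steps.

1. Run Theorem 2.2 on $h$ with privacy parameter $1/6$, obtaining at most $k$ centers $C\subseteq\mathcal X$. Let $c(x)$ be the center nearest to $x$, let $r(x)=\mathrm{dist}(x,C)$, and let $\mathcal X_c=\{x:c(x)=c\}$.

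2. Using independent Laplace variables $\xi,\xi_c$ of scale $12$, set
$$B=2v+\max\{0,\mathrm{cost}_h(C)+\xi\},\qquad m_c=\frac{2v}k+\max\{0,h(\mathcal X_c)+\xi_c\}.$$
Define
$$\omega(x)=\frac{r(x)^q}B+\frac1{k\,m_{c(x)}}\le\frac1v.$$

3. For $z\in\mathcal Y^s$, define the weighted instance $w_z=\sum_{j:z_j\ne\bot}e_{z_j}/(s\,\omega(z_j))$. Apply Theorem 4.2 with
$$G(z,z')=\min\left\{1,\frac{\mathrm{cost}_{w_{z'}}(\mathcal A(w_z))}{4\alpha B}\right\},$$
and return $\mathcal A(w_{\mathbf y})$.

*Privacy.* The vector perturbed in Step 2 has $\ell_1$-sensitivity at most $2$. The three steps together are therefore $(\frac16+\frac16+\frac13)$-add-DP. Since $\frac23\le\ln2$, Theorem 2.1 applies.

*The coarse solution.* Let $\mathrm{OPT}_h$ be the optimum for $h$ with centers in $M$. Restricting centers to $\mathcal X$ loses a factor of at most $2^q$. With probability $1-O(\beta)$, Step 1 succeeds and every Laplace variable has magnitude at most $2v/k$. Assume these events. Then
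$$\mathrm{OPT}_h\le\mathrm{cost}_h(C)\le B\le O\big(\mathrm{OPT}_h+k\log(Nn/\beta)+v\big)\tag{3}$$
and
$$h(\mathcal X_c)\le m_c\le h(\mathcal X_c)+4v/k.$$
In particular $W\le2$. Put $\sigma=1/(1+W)\in[\frac13,1]$. For $z\sim\mu_h^{\otimes s}$, we have $\mathbb Ew_z=\sigma h$.

*Most samples preserve all costs.* We claim that, with probability at least $1-\eta$ over $z$, every set $S$ of at most $k$ centers satisfies
$$|\mathrm{cost}_{w_z}(S)-\sigma\,\mathrm{cost}_h(S)|\le O(\eta)\big(\mathrm{cost}_h(S)+B\big).\tag{4}$$
We call such a sample *typical*.

First let $S$ be a subset of the net, and write $a_c=\mathrm{dist}(c,S)^q$. The triangle inequality and the AM–GM inequality give
$$|\mathrm{dist}(x,S)^q-a_{c(x)}|\le\eta\,a_{c(x)}+\frac2\eta\,r(x)^q.$$
Let $u_S(x)$ be the difference $\mathrm{dist}(x,S)^q-a_{c(x)}$, truncated to magnitude at most $2r(x)^q/\eta$. Then
$$|\mathrm{dist}(x,S)^q-a_{c(x)}-u_S(x)|\le\eta\,a_{c(x)}.\tag{5}$$

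We use two concentration bounds.

* Each entry of $z$ contributes at most $km_c/s$ to $w_z(\mathcal X_c)$, whose mean is at most $m_c$. By Bernstein's inequality, $|w_z(\mathcal X_c)-\sigma h(\mathcal X_c)|\le\eta m_c$, except with probability $2e^{-\eta^2s/(3k)}$.
* Each entry contributes at most $2B/(\eta s)$ in absolute value to $\langle w_z,u_S\rangle$. By Hoeffding's inequality, $|\langle w_z-\sigma h,u_S\rangle|\le\eta B$, except with probability $2e^{-\eta^4s/8}$.

By the choice of $s$, with probability at least $1-\eta$ these bounds hold for all $c$ and all of the at most $e^{k\ell}$ sets $S$. Together with (5), they bound the left side of (4) by $4\eta\sum_cm_ca_c+\eta B$.

For $x\in\mathcal X_c$ we have $a_c\le2\,\mathrm{dist}(x,S)^q+2r(x)^q$, and also $a_c\le1$. Hence
$$\sum_cm_ca_c\le2\,\mathrm{cost}_h(S)+2\,\mathrm{cost}_h(C)+4v\le2\,\mathrm{cost}_h(S)+4B.$$
This proves (4) for subsets of the net.

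Moving arbitrary centers to the net changes each point's cost by at most $2\eta/n$. The total weight of $w_z$ and $h$ is at most $3(n+4v)$, so the costs change by $O(\eta B)$. This proves the claim.

*The loss of a random sample.* Suppose $z$ and $z'$ are typical, and let $S=\mathcal A(w_z)$. Apply (4) for $z$ both to $S$ and to an optimal solution for $h$. Using the guarantee of $\mathcal A$ and $\sigma\ge\frac13$, we get
$$\mathrm{cost}_h(S)\le\alpha\,\mathrm{OPT}_h+O(\alpha\eta)B.$$
Applying (4) for $z'$ then gives $G(z,z')\le\sigma\,\mathrm{OPT}_h/(4B)+O(\eta)$. Atypical samples add at most $2\eta$ to $\mathbb EG$, so the same bound holds in expectation.

*The loss of the output.* By Theorem 4.2, with probability $1-\beta$,
$$\mathbb E_{z'}G(\mathbf y,z')\le\frac{\sigma\,\mathrm{OPT}_h}{4B}+O(\eta).$$
Typical samples have probability at least $1-\eta$, so some typical $z'$ satisfies this bound with a larger implicit constant. By (3), the bound is at most $\frac14+O(\eta)<1$. The truncation in $G$ is therefore inactive at $(\mathbf y,z')$.

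Apply (4) for this $z'$ to the output $S=\mathcal A(w_{\mathbf y})$, and then use (3):
$$\mathrm{cost}_h(S)\le\alpha\,\mathrm{OPT}_h+O(\alpha\eta)B\le\alpha(1+O(\eta))\,\mathrm{OPT}_h+O(\alpha)\big(v+k\log(Nn/\beta)\big).$$

*Returning to $D$.* Apply (1) to the subsets of the net, with $b=k\ell$. It extends to all sets of at most $k$ centers, because moving centers to the net changes either total cost by at most $2\eta$. Use it for $S$ and for an optimal solution for $D$, and divide by $p$. Substituting (2) completes the proof. ∎

#### 4.1.3 Euclidean $k$-Median and $k$-Means

The remaining task is to find a universe of polynomial size. As in [GKM20], we reduce the dimension, cluster there, and recover centers in the original space. We use two known results. The cost of a partition is the sum, over its parts, of the cost of the best single center.

* **Dimension reduction** [MMR19]. Let $\Pi$ be a normalized Gaussian map to dimension $t=O(\log(k/\eta)/\eta^2)$. For any finite point set and $q\in\{1,2\}$, with probability $0.99$, $\Pi$ preserves the cost of every partition into at most $k$ parts within a factor $1\pm\eta$.
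* **Private convex minimization** [BST14]. A sum of convex $O(1)$-Lipschitz losses, one per record, can be minimized over the unit ball of $\mathbb R^d$ in polynomial time under $\varepsilon$-DP, with expected excess total loss $O(d/\varepsilon)$.

*Proof of Theorem 1.4.* With probability $0.99$, all projected records have norm at most $\Gamma=O(\sqrt{\log2n})$. Map each record $x$ to $\Pi x/(2\Gamma)$, clipped to the ball $M\subset\mathbb R^t$ of radius $1/2$. Until the last step, costs refer to these images. Undoing the scaling multiplies additive errors by $O(\log2n)$.

*Nets around a solution.* Let $C\subset M$ have at most $k$ points and let $\gamma\in(0,1]$. For each $c\in C$ and each power of two $\varrho\in[1/n,1]$, take the points of a cubic grid of side $\gamma\varrho/\sqrt t$ that lie within $2\varrho$ of $c$. Project these points onto $M$, and call their union $\mathcal X(C,\gamma)$.

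A volume bound gives $|\mathcal X(C,\gamma)|\le k\log(2n)\,(O(1)/\gamma)^t$. For constant $\eta$ and $\gamma$, the set can be listed in polynomial time. Every $x\in M$ lies within $\gamma\max\{\mathrm{dist}(x,C),1/n\}$ of it. So if we move each record to its nearest point of this set, the sum of the $q$th powers of the displacements is at most
$$\gamma^q(\mathrm{cost}(C)+1).\tag{6}$$

*A coarse solution.* Start from $C_0=\{0\}$ and let $I=\lceil\log_2(2n)\rceil$. For $i=1,\dots,I$, move the records to $\mathcal X(C_{i-1},\gamma_0)$ and run Theorem 2.2 with privacy parameter $\varepsilon/(3I)$ and failure probability $0.01/I$. Call the result $C_i$. By (6) and the triangle inequality,
$$\mathrm{cost}(C_i)\le c_1\big(\mathrm{OPT}+\gamma_0(\mathrm{cost}(C_{i-1})+1)\big)+E_0,$$
where $c_1\ge1$ is an absolute constant and $E_0=O_\eta(k\,\mathrm{polylog}(kn)/\varepsilon)$. Take $\gamma_0=1/(2c_1)$. Since $\mathrm{cost}(C_0)\le n$, we obtain $\mathrm{cost}(C_I)=O(\mathrm{OPT}+E_0)$.

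*An accurate solution.* Move the records to $\mathcal X(C_I,\eta)$. By (6) and Minkowski's inequality, this changes $\mathrm{cost}(S)^{1/q}$ by at most $O(\eta)(\mathrm{OPT}+E_0)^{1/q}$ for every $S$.

Apply Theorem 4.3 with privacy parameter $\varepsilon/3$, $\beta=0.01$ and $\ell=O(t\log(n/\eta))$. We project the centers returned by $\mathcal A$ onto $M$, which cannot increase their cost. The resulting centers $S$ have ratio $\alpha(1+O(\eta))$ and error $O_{\alpha,\eta}(k^{5/2}\,\mathrm{polylog}(kn)/\varepsilon)$.

*Returning to $\mathbb R^d$.* Partition the records by the center of $S$ nearest to their images. By dimension reduction, this partition has ratio $\alpha(1+O(\eta))$ in $\mathbb R^d$, with the additive error multiplied by $O(\log2n)$.

Compute a center for each part by private convex minimization with parameter $\varepsilon/3$, treating absent records as zero losses. A record's part depends only on that record and on earlier outputs, so this entire step is $(\varepsilon/3)$-DP. By Markov's inequality, it adds error $O(kd/\varepsilon)$ with probability $0.99$.

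The privacy parameters sum to $\varepsilon$, and the failure probabilities sum to less than $0.1$. ∎

## 5 Conclusion and Open Questions

We have shown that pure DP costs an arbitrarily small amount in approximation ratio for clustering, and for decomposable problems with a polynomial-size universe and optimum $\Omega(n)$. The additive error is polynomial in the length of a solution.

Two questions remain. Can a black-box reduction achieve error $\tilde O(b/\varepsilon)$, as the exponential mechanism does? And can the term $\eta n$ in Theorem 1.2 be replaced by $\eta\,\mathrm{OPT}$ for all problems?

Our reduction also enumerates the universe. It therefore does not subsume the submodular maximization algorithms of [GKKMS24], where a record is an arbitrary submodular function. Appendix B shows that large universes require additional structure.

## A Additional Related Work

**Black-Box Privacy.** The oracle-efficient algorithms of [NRW19] use exact optimization oracles and assume that the function class has a small separator set. Those of [BBDSW24] use public data. Neither enumerates the universe, and neither aims to preserve the ratio of an arbitrary approximation algorithm. The transformation of [BGMZ23] does apply to approximation algorithms, but it releases a numerical value rather than a solution.

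**Conditional Expectations.** Fixing a random object one coordinate at a time is a classical derandomization method [ES73]. Replacing sample entries one at a time is also the hybrid argument behind reductions from learning to refutation [Vad17, KL18]. Algorithm 1 combines this idea with the repeated exponential mechanism of [GLMRT10].

**Square-Root Rates under Pure DP.** For linear query release, Fitzsimons [Fit26] obtains the square-root rate through a likelihood envelope and a Maurey-type argument. Zou [Zou26] obtains it in polynomial time, up to logarithmic factors, by adding Laplace noise to the input of multiplicative weights. Lemma 3.1 shares with these works the idea of comparing likelihoods at perturbed inputs. Its hypothesis is a curvature bound, which allows the nonlinear scores of Algorithm 1.

## B Lower Bound on the Running Time

The following is an oracle version of the signature-based hardness argument of [DNRRV09]. Writing a record or a solution as part of an oracle call takes at least one step.

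**Theorem B.1.** *Let $\varepsilon\le1$, $\delta\le1/(4n)$ and $N\ge2n$. Consider a reduction with oracle access to the functions $f_x$ and to an exact algorithm $\mathcal A$, for maximization problems with $|\mathcal X|=|\mathcal S|=N$. Suppose it is $(\varepsilon,\delta)$-DP for every such problem and runs in time $t$ on at most $n$ records. Suppose also that, on $n$ records with $\mathrm{OPT}=n$, it returns a solution of positive value with probability at least $1/2$. Then $t+1\ge N/(22n)$.*

*Proof.* Let $\mathcal X=\mathcal S=[N]$, and let $T$ be a uniformly random subset of size $n$. Define
$$f_x(S)=\mathbf 1[x\in T]\cdot\mathbf 1[S\in T].$$
Let $\mathcal A$ return the first record of its input that lies in $T$, or the solution $1$ if there is none. This algorithm is exact. All oracle calls in a run can be answered with at most $t$ membership queries to $T$.

Choose $x$ uniformly from $T$. On the dataset $T$, the reduction outputs an element of $T$ with probability at least $1/2$. It therefore outputs $x$ with probability at least $1/(2n)$.

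Now run it on the neighboring dataset $T\setminus\{x\}$, with the same oracles. Given this dataset, $x$ is uniform among $N-n+1$ elements, and the run is independent of $x$ until $x$ is queried. So the output is $x$ with probability at most $(t+1)/(N-n+1)$.

Averaging the privacy inequality over $T$ and $x$ gives
$$\frac1{2n}\le\frac{e\,(t+1)}{N-n+1}+\frac1{4n}.$$
Hence $t+1\ge N/(8en)\ge N/(22n)$. ∎
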